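# Weak extremals in the symmetrized bidisc: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Kosiński's paper [K] asserts that every weak $m$-extremal in the symmetrized bidisc is rational and inner. This is false for every $m\ge3$, so it cannot be proved as stated. We determine all the exceptions and give a short proof of the assertion in every other case. The main step is to average two matrix-valued interpolants, and it works in the symmetrized polydisc of any dimension. The counterexample also disproves the $\Gamma$-interpolation conjecture of Agler, Lykova and Young.

## 1. Introduction

Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle. For $x\in\mathbb C^n$ put
$$P_x(z)=z^n-x_1z^{n-1}+\dots+(-1)^nx_n,$$
and let $r(x)$ be the largest modulus of a root of $P_x$. The *symmetrized polydisc* is $\mathbb G_n=\{r<1\}$. Thus $\mathbb G_1=\mathbb D$ and $\mathbb G_2=\{(a+b,ab):a,b\in\mathbb D\}$.

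Bounded holomorphic functions are identified with their boundary values. A holomorphic map $f:\mathbb D\to\mathbb G_n$ is *inner* if all roots of $P_{f(\zeta)}$ lie on $\mathbb T$ for almost every $\zeta\in\mathbb T$. It is *rational of degree at most $d$* if its coordinates are quotients of polynomials of degree at most $d$ with a common denominator.

Fix distinct *nodes* $\lambda_1,\dots,\lambda_m\in\mathbb D$, with $m\ge2$. Call a map *strict* if it is holomorphic near $\overline{\mathbb D}$ and takes values in $\mathbb G_n$. A holomorphic map $f:\mathbb D\to\mathbb G_n$ is *extremal at the nodes* if no strict map agrees with it there. It is a *weak $m$-extremal* if this holds for some choice of $m$ nodes, and an *$m$-extremal* if it holds for every choice.

### Previous results

Pick proved that the weak $m$-extremals in $\mathbb D$ are the nonconstant Blaschke products of degree at most $m-1$. The weak $2$-extremals in $\mathbb G_2$ are its complex geodesics, which are rational and inner of degree at most $2$ (Agler–Young [AY], Pflug–Zwonek [PZ]).

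Agler, Lykova and Young asked whether every $m$-extremal in the symmetrized bidisc is rational [ALY1, Question 14.2]. Kosiński and Zwonek [KZ] stated a positive answer for $m=3$. Kosiński [K, Theorem 2] stated that, for all $m$, every weak $m$-extremal is rational and inner. His argument uses geodesics and automorphisms of Cartan domains, Schur's algorithm, the tetrablock and Nash functions. I know of no other proof in the literature.

### A counterexample

**Proposition 1.** *Let $B$ be a Blaschke product of degree $d\ge1$, and let $h:\mathbb D\to\mathbb D$ be any holomorphic function. Then $(B+h,Bh)$ is an $m$-extremal in $\mathbb G_2$ for every $m>2d$.*

*Proof.* Suppose that a strict map $(s,p)$ agrees with $(B+h,Bh)$ at $m$ distinct points. Put
$$Q_t=B^2-tsB+t^2p,\qquad 0\le t\le1.$$
At each point of $\mathbb T$ we have $Q_t=(B-tz_1)(B-tz_2)$ with $z_1,z_2\in\mathbb D$, so $Q_t\ne0$ there. By the argument principle, $Q_1$ has as many zeros in $\mathbb D$ as $Q_0=B^2$, namely $2d$. But $Q_1$ vanishes at all $m>2d$ points. ∎

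For example, $(\lambda,0)$ is a $3$-extremal that is not inner, and $(\lambda+e^\lambda/3,\ \lambda e^\lambda/3)$ is a $3$-extremal that is neither rational nor inner. The statements quoted from [K] and [KZ] are therefore false. Section 6 locates the error in [K].

### The corrected theorem

There are no other exceptions.

**Theorem 2.** *Every weak $m$-extremal $f$ in $\mathbb G_2$ satisfies at least one of the following.*

1. *$f$ is rational and inner, of degree at most $2m-2$.*
2. *$f=(B+h,Bh)$, where $B$ is a Blaschke product with $1\le\deg B<m/2$ and $h:\mathbb D\to\mathbb D$ is holomorphic.*

By Proposition 1, every map in (2) is an $m$-extremal. So the assertion of [K] fails exactly for the maps in (2) in which $h$ is not a finite Blaschke product.

For holomorphic $f:\mathbb D\to\mathbb G_n$, regard $P_f$ as a polynomial in $z$ whose coefficients are holomorphic on $\mathbb D$. Call $f$ *irreducible* if $P_f$ is not a product of two such monic polynomials of positive degree. For $n=2$ this means that $f$ is not of the form $(a+b,ab)$ with $a,b$ holomorphic.

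**Theorem 3.** *For every $n\ge1$, an irreducible weak $m$-extremal in $\mathbb G_n$ is rational and inner, of degree at most $n(m-1)$.*

To my knowledge, Proposition 1, these two theorems for $m\ge3$ and $n\ge2$, and Corollary 7 below are new. The simplification is the argument of Section 3, which replaces all of the machinery listed above. For the bidisc, the proofs assume only basic facts about $H^\infty$ and the positivity of the Pick matrix.

## 2. Three lemmas

A *Schur function* is a holomorphic $n\times n$ matrix function $F$ on $\mathbb D$ with $\|F\|\le1$. For a matrix $A$, define $\pi(A)\in\mathbb C^n$ by $P_{\pi(A)}(z)=\det(zI-A)$. The ideas behind the three lemmas are known, and we include proofs.

We use the maximum principle for $r$: *if $g:\mathbb D\to\mathbb C^n$ is bounded and holomorphic and $r(g)\le c$ a.e. on $\mathbb T$, then $r(g)\le c$ on $\mathbb D$.* Indeed, let $C$ be the companion matrix of $P_g$. The function $k^{-1}\log\|C^k\|$ is at most the Poisson integral of its boundary values, and is bounded above uniformly in $k$. Let $k\to\infty$, using the spectral radius formula and Fatou's lemma.

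The first lemma is a weak form of the almost properness of extremal maps; compare [EK]. Its last step is [W, Lemma 2.1(a)].

**Lemma 4.** *If $g:\mathbb D\to\mathbb C^n$ is bounded and holomorphic and $r(g)<1$ a.e. on $\mathbb T$, then $g$ agrees at the nodes with a strict map.*

*Proof.* For $\varepsilon>0$ put
$$E=\{\zeta\in\mathbb T:r(g(\zeta))>e^{-\varepsilon}\},\qquad u(\lambda)=\int_E\frac{\zeta+\lambda}{\zeta-\lambda}\,\frac{|d\zeta|}{2\pi}.$$
Let $L$ be the Lagrange polynomial that agrees with $u$ at the nodes. The measure of $E$ tends to $0$ with $\varepsilon$, so we can fix $\varepsilon$ such that $|L|\le\frac12$ on $\overline{\mathbb D}$.

The function $w=e^{\varepsilon(L-u)}$ equals $1$ at the nodes. Since $\operatorname{Re}u$ is the Poisson integral of the indicator of $E$, we have $|w|\le e^{\varepsilon/2}$ on $\mathbb D$ and $|w|\le e^{-\varepsilon/2}$ a.e. on $E$. Hence $\tilde g=(wg_1,w^2g_2,\dots,w^ng_n)$ is bounded, agrees with $g$ at the nodes, and satisfies
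$$r(\tilde g)=|w|\,r(g)\le e^{-\varepsilon/2}\quad\text{a.e. on }\mathbb T.$$
By the maximum principle, $\tilde g(\mathbb D)$ lies in a compact subset of $\mathbb G_n$.

For $t<1$, add to $\tilde g(t\lambda)$ the Lagrange polynomial that restores the values at the nodes. This polynomial tends to $0$ as $t\to1$, so the sum is strict for $t$ close to $1$. ∎

**Lemma 5.** *Every irreducible holomorphic map $f:\mathbb D\to\mathbb G_n$ equals $\pi(F)$ for some Schur function $F$.*

The case $n=1$ is trivial. The case $n\ge3$, which is not needed for the bidisc, is proved in Section 5. For $n=2$ we use the standard construction; see [ALY2] and [KZ].

*Proof for $n=2$.* Let $f=(s,p)$. By irreducibility, $s^2/4-p\not\equiv0$. Write $s^2/4-p=ab$, where $a$ is a square root of its outer factor. Then $a,b\in H^\infty$ and $|a|=|b|$ a.e. on $\mathbb T$. The bounded function
$$F=\begin{pmatrix}s/2&a\\ b&s/2\end{pmatrix}$$
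satisfies $\pi(F)=f$ and is normal a.e. on $\mathbb T$. So $\|F\|=r(f)\le1$ a.e. on $\mathbb T$, and $F$ is a Schur function. ∎

The last lemma is classical matrix Nevanlinna–Pick theory, with the usual "lurking isometry" proof [AM].

**Lemma 6.** *Every Schur function $F$ agrees at the nodes with*

* *(a) a rational Schur function that is unitary on $\mathbb T$, and with*
* *(b) a rational Schur function $G$ such that $\pi(G)$ has degree at most $n(m-1)$.*

*Proof.* After a Möbius change of variable, assume $\lambda_m=0$. Put $F_j=F(\lambda_j)$. The Pick matrix is positive semidefinite, so there are linear maps $X_j:\mathbb C^n\to\mathbb C^{nm}$ with
$$I-F_i^*F_j=(1-\bar\lambda_i\lambda_j)X_i^*X_j.$$
Rearranged, this is an equality of Gram matrices. It gives a unitary $U=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$ on $\mathbb C^n\oplus\mathbb C^{nm}$ such that
$$U\begin{pmatrix}I\\ \lambda_jX_j\end{pmatrix}=\begin{pmatrix}F_j\\ X_j\end{pmatrix},\qquad j=1,\dots,m.\tag{$*$}$$
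Put $Y=(I-\lambda\delta)^{-1}\gamma$ and $G=\alpha+\lambda\beta Y$. By $(*)$, $Y(\lambda_j)=X_j$ and $G(\lambda_j)=F_j$. Also $U\binom{I}{\lambda Y}=\binom{G}{Y}$, so
$$I-G^*G=(1-|\lambda|^2)\,Y^*Y.\tag{$**$}$$
This proves (a).

For (b), let $\mathcal X$ be the sum of the ranges of $X_1,\dots,X_{m-1}$, and let $\Pi$ be the orthogonal projection onto $\mathcal X$. Since $\lambda_m=0$, equation $(*)$ remains true when $X_j$ is replaced by $\Pi X_j$ and $U$ by its compression to $\mathbb C^n\oplus\mathcal X$. The compression is a contraction, so $(**)$ holds with $\ge$. The new $G$ is therefore again a Schur function with $G(\lambda_j)=F_j$. Finally,
$$\det(zI-G)=\det\begin{pmatrix}zI-\alpha&-\lambda\beta\\ -\gamma&I-\lambda\delta\end{pmatrix}\Big/\det(I-\lambda\delta),$$
and both determinants on the right have degree at most $\dim\mathcal X\le n(m-1)$ in $\lambda$. ∎

## 3. Proof of Theorem 3

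We adapt the familiar midpoint argument for uniqueness in strictly convex extremal problems.

Let $f$ be irreducible and extremal at the nodes. Then $P_f$ is also irreducible over the field $\mathcal M$ of meromorphic functions on $\mathbb D$. Indeed, a monic factor has its roots in $\mathbb D$ wherever its coefficients are finite. Those coefficients are therefore bounded, and so have no poles.

Write $f=\pi(F)$ as in Lemma 5.

**Claim.** *If a Schur function $G$ agrees with $F$ at the nodes, then $\pi(G)=f$.*

Put $H=(F+G)/2$. Then $\pi(H)$ agrees with $f$ at the nodes. By extremality and Lemma 4, the contraction $H(\zeta)$ has an eigenvalue of modulus $1$ for all $\zeta$ in a subset of $\mathbb T$ of positive measure.

For such a $\zeta$, let $H(\zeta)x=\omega x$ with $|\omega|=\|x\|=1$. The unit vector $\omega x$ is the midpoint of $F(\zeta)x$ and $G(\zeta)x$, which lie in the closed Euclidean unit ball. Hence
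$$F(\zeta)x=G(\zeta)x=\omega x.$$
So the resultant of $P_f$ and $P_{\pi(G)}$, which is an $H^\infty$ function, vanishes on a subset of $\mathbb T$ of positive measure. It therefore vanishes identically, and the two polynomials have a common factor in $\mathcal M[z]$. Both are monic of degree $n$ and $P_f$ is irreducible, so they are equal. This proves the claim.

Taking $G$ from Lemma 6(a) shows that $f$ is rational and inner. Taking $G$ from Lemma 6(b) gives the degree bound. ∎

## 4. Proof of Theorem 2

Let $f$ be extremal at the nodes. If $f$ is irreducible, Theorem 3 gives (1).

Otherwise $f=(a+b,ab)$ with holomorphic $a,b:\mathbb D\to\mathbb D$. At least one of them, say $a$, is extremal at the nodes, since strict interpolants for both would give one for $f$. By Theorem 3 with $n=1$, $a$ is a Blaschke product $B$ of degree $d$, where $1\le d\le m-1$. If $b$ is also extremal at the nodes, the same applies to $b$, and (1) holds.

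So assume that $b$ agrees at the nodes with a strict function $k$. We show that $2d<m$, which gives (2).

Suppose that $2d\ge m$. Choose a Blaschke product $M$ of degree $2d$ that vanishes at the nodes. Since $|k|<1=|B|$ on $\mathbb T$, the function
$$\varphi=\frac{M}{B(B-k)}$$
is continuous and zero-free on $\mathbb T$, with winding number $2d-d-d=0$. It therefore has a continuous argument $\theta$ on $\mathbb T$. By trigonometric approximation, there is a polynomial $q$ with $|\theta+\operatorname{Im}q|<\pi/2$ on $\mathbb T$. Then $\operatorname{Re}(\varphi e^q)$ has a positive minimum on $\mathbb T$.

The map
$$g_\varepsilon=(B+k,\ Bk+\varepsilon Me^q)$$
agrees with $f$ at the nodes, and $P_{g_\varepsilon}=(z-B)(z-k)+\varepsilon Me^q$. On $\mathbb T$ the difference $B-k$ is bounded away from $0$. By the quadratic formula, the roots there are
$$B\,(1-\varepsilon\varphi e^q)+O(\varepsilon^2)\qquad\text{and}\qquad k+O(\varepsilon),$$
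uniformly on $\mathbb T$. For small $\varepsilon>0$, both have modulus less than $1$. By Lemma 4, this contradicts the extremality of $f$. ∎

## 5. Proof of Lemma 5 in any dimension

We use the Wiener–Masani factorization theorem [WM]: *if $W$ is a bounded measurable positive semidefinite matrix function on $\mathbb T$ with $\log\det W\in L^1$, then $W=A^*A$ a.e. for a bounded holomorphic matrix function $A$ with $\det A$ outer.*

As shown at the start of Section 3, $P_f$ is irreducible over $\mathcal M$. So its discriminant $\Delta\in H^\infty$ is not identically zero, and $\log|\Delta|\in L^1(\mathbb T)$.

Let $C(\lambda)$ be the matrix of multiplication by $z$ on $\mathbb C[z]/(P_{f(\lambda)})$ in the basis $1,z,\dots,z^{n-1}$. It is bounded and holomorphic, and $\pi(C)=f$.

For a.e. $\zeta\in\mathbb T$, let $z_1,\dots,z_n\in\overline{\mathbb D}$ be the roots of $P_{f(\zeta)}$, and put
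$$V=(z_i^{\,l-1})_{i,l=1}^n,\qquad W=V^*V.$$
The matrix $W$ does not depend on the order of the roots and is a continuous function of $f(\zeta)$. Hence it is bounded and measurable. Moreover $\det W=|\Delta|$, and the identity $VC=\operatorname{diag}(z_i)\,V$ gives $C^*WC\le W$.

Factor $W=A^*A$ as above and put $F=ACA^{-1}$. Then $\pi(F)=f$, and $F^*F\le I$ a.e. on $\mathbb T$. Each entry of $F$ is an $H^\infty$ function divided by the outer function $\det A$. By Smirnov's maximum principle, $F$ is a Schur function. ∎

## 6. Remarks and a consequence

**The error in [K].** Lemma 12 of [K] asserts that $(\lambda+h,\lambda h)$ is never a weak extremal when $h$ is strict, contrary to Proposition 1. Case 1 of its proof ends with an equation that is said to force an auxiliary function $\chi$ to be algebraic. That equation can hold identically in $\chi$. For instance, if $h(0)=h'(0)=0$, the constants there are $c=1/2$, $a=-1/\sqrt3$ and $\omega=1$, and the equation reduces to $\lambda^2=\lambda^2$.

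**Reducible maps in $\mathbb G_n$.** Let $f$ be any weak $m$-extremal in $\mathbb G_n$, and write $P_f=P_{f_1}\cdots P_{f_l}$ with each $f_i$ irreducible. Some $f_i$ is extremal at the same nodes, since otherwise we could multiply strict interpolants. By Theorem 3, $P_f$ always has a rational inner factor.

**Closed targets.** In [ALY1] the target is $\Gamma=\overline{\mathbb G_2}$. This makes no difference, because a holomorphic map $g$ from a planar domain to $\Gamma$ with one value in $\mathbb G_2$ has all its values there. Indeed, for $\omega\in\mathbb T$ the functions $\lambda\mapsto P_{g(\lambda)}(t\omega)$, $t>1$, have no zeros. Their limit as $t\to1$ is not identically zero, so by Hurwitz's theorem it has no zeros either. Proposition 1 therefore answers [ALY1, Question 14.2] in the negative.

**The $\Gamma$-interpolation conjecture.** This conjecture [ALY1, Conjecture 4.1] states that data $\lambda_j\mapsto(s_j,p_j)$, $1\le j\le m$, have a holomorphic interpolant $\mathbb D\to\Gamma$ if and only if the scalar data
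$$\lambda_j\mapsto\frac{2\upsilon(\lambda_j)p_j-s_j}{2-\upsilon(\lambda_j)s_j}\tag{$\dagger$}$$
have a Schur interpolant for every Blaschke product $\upsilon$ of degree at most $m-2$.

**Corollary 7.** *The conjecture fails for every $m\ge3$ and every choice of nodes, even if $\upsilon$ ranges over all scalar Schur functions.*

*Proof.* Take $(s_j,p_j)=(t\lambda_j,0)$ with $t>1$ close to $1$. If $g:\mathbb D\to\Gamma$ interpolated these data, then $g(\lambda/t)$ would be a strict map agreeing with $(\lambda,0)$ at the $m$ points $t\lambda_j$. This contradicts Proposition 1.

It remains to check $(\dagger)$. Let $S\subset\mathbb C^m$ be the set of vectors of values at the nodes of scalar Schur functions. It is compact by Montel's theorem.

For $t=1$, the data $(\dagger)$ are interpolated by $-\lambda/(2-\lambda\upsilon)$. This function has modulus less than $1$ a.e. on $\mathbb T$, because $1-\lambda\upsilon\not\equiv0$. By Lemma 4 the data have a strict interpolant, so they lie in the interior of $S$.

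The data depend continuously on $t$ and on $(\upsilon(\lambda_j))_j\in S$. By compactness, for $t$ close enough to $1$ they lie in $S$ for all $\upsilon$ simultaneously. ∎

## References

[ALY1] J. Agler, Z. A. Lykova, N. J. Young, *Extremal holomorphic maps and the symmetrized bidisc*, Proc. London Math. Soc. 106 (2013), 781–818; arXiv:1204.6517.

[ALY2] J. Agler, Z. A. Lykova, N. J. Young, *A case of $\mu$-synthesis as a quadratic semidefinite program*, arXiv:1303.5342.

[AM] J. Agler, J. E. McCarthy, *Pick Interpolation and Hilbert Function Spaces*, Graduate Studies in Mathematics 44, Amer. Math. Soc., 2002.

[AY] J. Agler, N. J. Young, *The complex geodesics of the symmetrized bidisc*, Internat. J. Math. 17 (2006), 375–391.

[EK] A. Edigarian, P. Kliś, *Almost properness of extremal mappings*, Bull. Polish Acad. Sci. Math. 57 (2009).

[K] Ł. Kosiński, *Weak extremals in the symmetrized bidisc*, arXiv:1404.1067 (listed as *Spectral Nevanlinna–Pick problem and weak extremals in the symmetrized bidisc*).

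[KZ] Ł. Kosiński, W. Zwonek, *Extremal holomorphic maps in special classes of domains*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 159–182; arXiv:1401.1657.

[PZ] P. Pflug, W. Zwonek, *Description of all complex geodesics in the symmetrized bidisc*, Bull. London Math. Soc. 37 (2005), 575–584.

[W] T. Warszawski, *(Weak) $m$-extremals and $m$-geodesics*, arXiv:1409.7585.

[WM] N. Wiener, P. Masani, *The prediction theory of multivariate stochastic processes, I*, Acta Math. 98 (1957), 111–150.
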